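\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand\les{\lesssim}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand\R{\mathbb{R}}
\renewcommand\S{\mathbb{S}}
\renewcommand\H{\mathbb{H}}
\newcommand\g{\mathfrak{g}}
\newcommand\kk{\mathfrak{k}}
\newcommand\p{\mathfrak{p}}
\newcommand\cN{\mathcal N}
\newcommand\cD{\mathcal D}
\newcommand\cL{\mathcal L}
\newcommand\cY{\mathcal Y}
\newcommand\cH{\mathcal H}
\newcommand\cW{\mathcal W}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cK{\mathcal K}
\newcommand\cX{\mathcal X}
\newcommand\cS{\mathcal S}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lema}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{problem}[theo]{Problem}
\numberwithin{equation}{section}

\begin{document}
\title{Radial Schr\"odinger maps in two spatial dimensions: compact domains}
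\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Radial Schr\"odinger maps from a sphere or a disc of revolution into $\S^2$, $\H^2$, or any other Hermitian locally symmetric space are shown to be globally regular, whatever their energy.
\end{abstract}

\maketitle

\section{Introduction}

A Schr\"odinger map from a Riemannian surface $M$ into a K\"ahler manifold $(\cN,J)$ is a solution of
\begin{equation}\label{SM}
u_t=J(u)\tau(u),\qquad u(0)=u_0,
\end{equation}
where $\tau(u)$ is the tension field. The model targets are the sphere $\S^2$, for which \eqref{SM} is the Landau--Lifshitz equation $u_t=u\times\Delta u$, and the hyperbolic plane $\H^2$. The flow preserves
\[
E(u)=\frac12\int_M|\nabla u|^2 .
\]
In two dimensions a map can concentrate at a point at no cost in energy, so the problem is \emph{energy critical}.

Short time existence goes back to \cite{SSB} for Euclidean domains. On closed manifolds we have the following result from \cite{DW}; see also \cite{Di}.

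\begin{theo}[Ding--Wang]\label{local}
If $M$ and $\cN$ are closed and $u_0$ is smooth, then \eqref{SM} has a smooth solution on $[0,T]\times M$ for some $T>0$.
\end{theo}

Local results for the Neumann problem are in \cite{CW1}, \cite{CW2}, and for rough data on tori in \cite{TZ}.

In one dimension large solutions stay regular. Pang, Wang and Wang \cite{PWW} proved this for maps from the circle into Hermitian locally symmetric spaces. More general targets are treated in \cite{RRS}, \cite{WZ}, and the interval in \cite{CW1}.

On $\R^2$, solutions of small energy are global \cite{CSU}, \cite{BIKT1}, \cite{Li}, while large ones can blow up by concentrating a harmonic sphere \cite{MRR}, \cite{Pe}. Large solutions are known to be global in several symmetry classes which exclude such a bubble. Gustafson and Koo \cite{GK} proved this for radial maps into $\S^2$. Bejenaru, Ionescu, Kenig and Tataru proved it for $1$-equivariant maps into $\S^2$ of energy less than $4\pi$ \cite{BIKT2}, and for $m$-equivariant maps into $\H^2$ with $m\ne0$ \cite{BIKT3}. These results lead to the following

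\begin{problem}\label{prob}
Does a Schr\"odinger map on a compact surface remain regular when no harmonic sphere can bubble off, for instance when it is radial, or when its energy is small?
\end{problem}

To our knowledge this has been open even for radial maps of small energy on the round sphere or the unit disc. The planar theorems rest on the $L^4_{t,x}$ Strichartz estimate. That estimate fails on $\S^2$ already for radial functions, since the normalized zonal harmonic of degree $n$ has $L^4$ norm comparable to $(\log n)^{1/4}$. Nor is it enough to iterate a planar result. A radial wave of frequency $\lambda$ returns to the axis after a time of order $\lambda^{-1}$. If each return multiplied the frequency by a fixed factor, however close to $1$, the frequency would become infinite in finite time. For the mass critical NLS on tori the corresponding difficulty was overcome by sharp estimates on logarithmic time intervals \cite{HK}, \cite{XYZ}.

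We solve the radial case of Problem \ref{prob}. Let $M$ be a smooth surface of revolution diffeomorphic to the sphere or to the closed disc, with metric
\[
dr^2+h(r)^2d\theta^2,\qquad 0\le r\le\ell .
\]
The function $h$ is smooth on $[0,\ell]$ and positive on $(0,\ell)$. The point $r=0$ is a \emph{pole}, where $h(r)=r+O(r^3)$. Either $r=\ell$ is a second pole, or $h(\ell)>0$ and it is the boundary. In the latter case \eqref{SM} is supplemented with the Neumann condition $u_r=0$ or the Dirichlet condition $u=u_0$ on $\partial M$. A map is \emph{radial} if it does not depend on $\theta$.

\begin{theo}\label{MT}
Let $M$ be as above and let $\cN$ be a complete Hermitian locally symmetric space. Let $u_0\in H^2(M;\cN)$ be radial, with $\partial_ru_0(\ell)=0$ in the Neumann case.

i) The problem \eqref{SM} has a radial solution $u\in C(\R;H^2)\cap C^1(\R;L^2)$. It is the only solution in $L^\infty_{loc}(\R;H^2)$, radial or not, and it depends continuously on $u_0$. Moreover
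\begin{equation}\label{growth}
\|\nabla u(t)\|_{L^\infty(M)}+\|\tau(u(t))\|_{L^2(M)}\le Ce^{C|t|}\|\tau(u_0)\|_{L^2(M)},
\end{equation}
where $C$ depends only on $M$, $\cN$ and an upper bound for $E(u_0)$.

ii) If $u$ is smooth on $I\times M$ for some nonempty open interval $I$, then it is smooth on $\R\times M$. This is always the case if $M$ is closed and $u_0$ is smooth.
\end{theo}

The small energy case of Problem \ref{prob} without symmetry remains open. Our argument also does not cover the equivariance classes $m\ne0$.

The proof uses no dispersive estimate. In one dimension the $H^2$ norm is controlled by a conserved second order energy. Its radial counterpart $\cH$ is not conserved, and its derivative has critical size at the poles. We cancel this derivative by a nonlocal correction. To define the correction we deform a radial map on $\R^2$ by an auxiliary flow, with time $s\ge0$, which commutes with the planar Schr\"odinger flow up to a phase and drains all the energy through the origin. The energy left at time $s$ is then a conserved quantity for each $s$. We show that its integral in $s$ is comparable to $\|\tau(u)\|_{L^2}^2$ at every energy level. We also show that the difference $\cC$ between this integral and $\cH$ is Lipschitz in a norm which involves no derivative of the increment of $\nabla u$. Because of this, $\cC$ can be cut off and placed at each pole of $M$ with only subcritical errors.

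Several ingredients are known. The gauge is that of \cite{CSU}, in the Lie algebraic form of \cite{TU}. As in \cite{BIKT2}, \cite{BIKT3}, we solve the gauged equation first and recover the map afterwards. The planar radial equation with target $\S^2$ has a Lax pair with a moving spectral parameter \cite{LB}, \cite{MY}, and the commutation reflects this. The auxiliary system is the $-1$ flow of the NLS hierarchy, see \cite{Te}; for $\S^2$ it is the Maxwell--Bloch system. Auxiliary times and commuting flows have served other purposes in \cite{Ta} and \cite{KV}. We have not found the functional $\cC$ or its estimates in the literature.

\subsection{Notation and function spaces}

Sobolev spaces of maps are defined through a proper embedding of $\cN$ in a Euclidean space. For functions of one variable, $\|\cdot\|_p$ refers to Lebesgue measure. Implicit constants may depend on $M$ and $\cN$.

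For vector valued functions on $(0,\ell)$ we set
\[
\cD f=h^{-1/2}(h^{1/2}f)_r=f_r+\frac{h'}{2h}f .
\]
If $h^{1/2}f$ vanishes at the poles, it is recovered by integrating $h^{1/2}\cD f$ from the nearest pole. The inequalities of Hardy and Cauchy--Schwarz then give
\begin{equation}\label{hardy}
\|f_r\|_2+\|h^{-1}f\|_2+\|h^{-1/2}f\|_\infty\les\|\cD f\|_2 .
\end{equation}
Let $\cY=\{f\in H^1(0,\ell):f(0)=0\}$ in the Dirichlet case, and $\cY=H^1_0(0,\ell)$ in the other cases. We give $\cY$ the norm $\|f\|_\cY=\|\cD f\|_2$, which is equivalent to the $H^1$ norm. The self-adjoint operator associated with the form $\|\cD f\|_2^2$ on $\cY$ is
\[
\cL=-\partial_r^2+U,\qquad U=\frac{3h'^2}{4h^2}-\frac{h''}{2h}.
\]
Elements of its domain $D(\cL)$ are of class $H^2$ away from the poles. In the Dirichlet case they satisfy the natural condition $\cD f(\ell)=0$. Near $r=0$,
\begin{equation}\label{pole}
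\frac1h=\frac1r+O(r),\qquad \frac{h'}{h^2}=\frac1{r^2}+O(1),\qquad U=\frac3{4r^2}+O(1).
\end{equation}

\subsection{Calculus on the target}\label{target}

Since $M$ is simply connected, all our maps lift to the universal cover of $\cN$. This is a product of a flat factor and of irreducible Hermitian symmetric spaces, and \eqref{SM} splits accordingly. On the flat factor the equation is linear and Theorem \ref{MT} is elementary. So we assume from now on that $\cN$ is an irreducible Hermitian symmetric space, of compact type ($\mu=1$) or of noncompact type ($\mu=-1$).

We use the standard description of such spaces \cite[Ch.~VIII]{He}. There are a simple Lie algebra $\g=\kk\oplus\p$ and an element $\Lambda\in\kk$ with
\[
[\kk,\kk]\subset\kk,\quad[\kk,\p]\subset\p,\quad[\p,\p]\subset\kk,\qquad
\ad\Lambda|_\kk=0,\quad \ad\Lambda|_\p=J,\quad J^2=-1,
\]
and $\cN$ is the orbit of $\Lambda$ under the adjoint group $G$, a closed subgroup of $SL(\g)$. The metric is induced by an invariant symmetric form $\lan\cdot,\cdot\ran$ on $\g$. This form makes $\kk$ and $\p$ orthogonal, is positive on $\p$, and is definite of sign $\mu$ on $\kk$. We write $|\cdot|$ for the Euclidean norm on $\g$ obtained by multiplying the form by $\mu$ on $\kk$. The complex structure at $u\in\cN$ is $\ad u$, which annihilates the normal space. Thus \eqref{SM} reads
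\[
u_t=[u,\Delta u].
\]
For $\S^2$ and $\H^2$ the bracket is the Euclidean, respectively the Lorentzian, cross product on $\R^3$.

For $X,Y\in\p$ define $B(X,Y)=[JX,Y]\in\kk$ and $B(X)=B(X,X)$. Applying $\ad\Lambda$ to $[X,Y]$ shows that $B$ is symmetric. For $k\in\kk$ the operator $\ad k$ is skew on $\p$ and commutes with $J$, and
\begin{equation}\label{rules}
B(X,JY)=[X,Y],\quad \lan[k,X],JY\ran=-\lan k,B(X,Y)\ran,\quad 2B(X,[k,X])=[k,B(X)].
\end{equation}
In particular $\lan\Lambda,B(X,Y)\ran=-\lan X,Y\ran$. For $\S^2$ and $\H^2$ one has $\p=\mathbb C$, $J=i$ and $B(X)=-\mu|X|^2\Lambda$.

The next lemma is proved in the Appendix.

\begin{lema}\label{orbit}
Write $T\in\cN$ as $T=\Lambda+\Sigma+JP$ with $\Sigma\in\kk$, $P\in\p$, and let
\[
\sigma=-\lan\Lambda,\Sigma\ran=\tfrac12\lan T-\Lambda,T-\Lambda\ran .
\]
There is a constant $c_0>0$, depending only on $\cN$, such that:

i) $|\Sigma|\le c_0\sigma$ and $|P|^2=2\sigma-\mu|\Sigma|^2$.

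ii) If $Z$ is tangent to $\cN$ at $T$ and $Y\in\p$, then $|\lan[T-\Lambda,Z],Y\ran|\le c_0\,\sigma\lan Z,Z\ran^{1/2}|Y|$.
\end{lema}

\section{The equation in the Coulomb gauge}\label{gauge}

\subsection{The frame}\label{frame}

Let $u\in H^2(M;\cN)$ be radial. Then $hu_r$ vanishes at the poles, and $\|u_r\|_\infty\les\|\Delta u\|_{L^2(M)}$ by \eqref{hardy}. Choose $g(\ell/2)\in G$ with $g(\ell/2)\Lambda=u(\ell/2)$, and solve $g_r=(\ad[u,u_r])\,g$ on $[0,\ell]$. Since $[[u,u_r],u]=u_r$, the functions $u$ and $g\Lambda$ satisfy the same linear ODE, so they are equal. With $q=g^{-1}[u,u_r]\in\p$ we have
\begin{equation}\label{gr}
u=g\Lambda,\qquad g_r=g\ad q .
\end{equation}
Whenever \eqref{gr} holds with $q\in\p$, differentiation gives
\begin{equation}\label{dict}
u_r=-gJq,\qquad\Delta u=g(B(q)-J\tau),\qquad[u,\Delta u]=g\tau,\qquad\text{where }\tau=q_r+\frac{h'}hq .
\end{equation}
Our main variable is $f=h^{1/2}q$. It satisfies $\cD f=h^{1/2}\tau$, so it belongs to $\cY$ for the data of Theorem \ref{MT}, and
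\begin{equation}\label{norms}
E(u)=\pi\|f\|_2^2,\qquad\|\tau(u)\|^2_{L^2(M)}=2\pi\|f\|_\cY^2,\qquad\|\nabla u\|_{L^\infty(M)}=\|h^{-1/2}f\|_\infty .
\end{equation}
Here, as in \eqref{growth}, tangent vectors are measured in the metric of $\cN$.

\subsection{The reduced equation}

Suppose now that $g$ depends on time and that
\begin{equation}\label{gt}
g_t=g\ad\Omega,\qquad\Omega=J\tau+A,\qquad A\in\kk .
\end{equation}
Then $u_t=g[\Omega,\Lambda]=g\tau$, so $u$ is a Schr\"odinger map. The compatibility condition for \eqref{gr} and \eqref{gt} is
\begin{equation}\label{flat}
q_t=\Omega_r+[q,\Omega].
\end{equation}
Its $\kk$ component is $A_r=B(\tau,q)$, which we solve by taking
\[
A=A[f]=\frac{B(f)}{2h}-V,\qquad V(r)=\int_r^{\ell/2}\frac{h'}{h^2}B(f)\,dr' .
\]
Its $\p$ component is $q_t=J\tau_r-[A,q]$, that is,
\begin{equation}\label{feq}
f_t=\cX(f):=-J\cL f-[A[f],f].
\end{equation}

\subsection{The second order energy}

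By \eqref{hardy}, the functionals
\[
\cH(f)=\int_0^\ell\Big(|\cD f|^2-\frac1{4h}\lan B(f),B(f)\ran\Big)dr,\qquad
\cW(f)=2\int_0^\ell\frac{h'}{h^2}\lan B(f),[f_r,f]\ran\,dr
\]
are continuous on $\cY$.

\begin{lema}\label{HW}
For $f\in D(\cL)$ and $\dot f=\cX(f)$ we have $\int\lan f,\dot f\ran dr=0$ and
\[
d\cH(f)\dot f:=\int_0^\ell\Big(2\lan\cL f,\dot f\ran-\frac1h\lan B(f),B(f,\dot f)\ran\Big)dr=\cW(f).
\]
\end{lema}

\begin{proof}
The first identity holds because $J\cL$ and $\ad A$ are skew. Next, by \eqref{rules},
\[
\lan\cL f,\dot f\ran=\lan J\cL f,J\dot f\ran=-\lan[A,f],J\dot f\ran=\lan A,B(f,\dot f)\ran ,
\]
so $d\cH(f)\dot f=-2\int\lan V,B(f,\dot f)\ran dr$. Again by \eqref{rules},
\[
2B(f,\dot f)=-2[f,\cL f]-[A,B(f)]=2\partial_r[f,f_r]+[V,B(f)].
\]
The last term is orthogonal to $V$, and an integration by parts gives $\cW(f)$. There is no boundary term. Indeed, on $\partial M$ either $f$ or $\cD f$ vanishes. At a pole $V$ is bounded and $h^{-1}[f,f_r]$ is integrable, so $\lan V,[f,f_r]\ran$ tends to zero along a sequence.
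\end{proof}

Away from the poles the integral defining $\cW$ is $O(\|f\|_2^2\|f\|_\cY^2)$, which Gronwall's inequality can absorb. Near a pole \eqref{hardy} gives only $O(\|f\|_\cY^4)$. This is the term we have to cancel.

\section{The Cauchy problem}

Solutions of \eqref{feq} are understood in the sense of Duhamel's formula.

\begin{theo}\label{CT}
For each $f_0\in\cY$ the equation \eqref{feq} has a unique maximal solution $f\in C(I;\cY)$ with $f(0)=f_0$. It has the following properties:

i) $I$ is open, and $\|f(t)\|_\cY\to\infty$ at any finite endpoint. For compact $I'\subset I$, the solution map is defined and smooth from a neighborhood of $f_0$ in $\cY$ into $C(I';\cY)$.

ii) If $f_0\in D(\cL)$, then $f\in C(I;D(\cL))\cap C^1(I;L^2)$.

iii) $\|f(t)\|_2$ is constant, and $\frac d{dt}\cH(f)=\cW(f)$.
\end{theo}

The next two results take us back to maps.

\begin{prop}\label{rec}
Let $u_0$ be as in Theorem \ref{MT}, let $g_0,f_0$ be associated with it as in Section \ref{frame}, and let $f$ be the solution above. There is a unique continuous $g:I\times[0,\ell]\to G$ which solves the differential equations in \eqref{gr} and \eqref{gt} with $g(0)=g_0$. The map $u=g\Lambda$ lies in $C(I;H^2)\cap C^1(I;L^2)$ and solves \eqref{SM} with its boundary condition. On compact subintervals of $I$ it depends continuously on $u_0$.
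\end{prop}

\begin{prop}\label{uniq}
Any solution $\tilde u\in L^\infty_{loc}(I;H^2)$ with the same data and boundary condition is equal to $u$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{CT}]
The group $e^{-tJ\cL}$ is isometric on $L^2$ and on $\cY$. From \eqref{hardy} we get
\begin{equation}\label{Abound}
\|A[f]\|_\infty+\|h^{1/2}\partial_rA[f]\|_2\les\|f\|_\cY^2 .
\end{equation}
Hence $\mathcal G(f)=[A[f],f]$ is a bounded homogeneous cubic polynomial from $\cY$ to $\cY$. Existence, uniqueness and part i) follow from the contraction principle.

For ii), note that $h(r)\les h(r')$ when $r'$ lies between $r$ and $\ell/2$. With $\rho=|f|+|\tilde f|$ this gives
\[
|A[f]-A[\tilde f]|\les h^{-1}\rho\,|f-\tilde f|+h^{-1}\|h^{-1}\rho\|_2\|f-\tilde f\|_2 .
\]
By \eqref{hardy}, $\mathcal G$ is therefore Lipschitz for the $L^2$ norm on bounded subsets of $\cY$. If $f_0\in D(\cL)$, then $\|f(\epsilon)-f_0\|_2=O(\epsilon)$. Gronwall's inequality, applied to $f(\cdot+\epsilon)-f$, shows that $f$ is locally Lipschitz in time with values in $L^2$. The same is then true of $\mathcal G(f)$, and ii) is the standard regularity statement for linear equations with such a forcing term.

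Part iii) follows from Lemma \ref{HW} if $f_0\in D(\cL)$. Its integrated form extends to all data by i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{rec}]
If $g$ and $\tilde g$ are two solutions, then $\tilde gg^{-1}$ is constant. This proves uniqueness.

Assume first that $f_0\in D(\cL)$. Away from the poles, $\Omega\in C_tH^1$ and $q_t\in C_tL^2$, and \eqref{flat} holds. Solve \eqref{gt} on the line $r=\ell/2$, and then solve \eqref{gr} for each $t$. By \eqref{flat}, $Z=g_t-g\ad\Omega$ satisfies $Z_r=Z\ad q$. It vanishes at $r=\ell/2$, hence everywhere. In the Dirichlet case $\tau(\ell)=0$, so $u(t,\ell)$ is constant.

Next, let $I'\ni0$ be a compact subinterval of $I$, and let $f^n\to f$ in $C(I';\cY)$ be solutions of \eqref{feq}. Suppose that they have frames $g^n$ with $g^n(0,\ell/2)\to g_0(\ell/2)$. Then $q^n\to q$ uniformly, and $\Omega^n\to\Omega$ in $C(I';L^2(h\,dr))$. By \eqref{gr}, the supremum and the infimum in $r$ of $\|g^n(t,r)\|$ are comparable, uniformly in $n$ and $t$. So \eqref{gt} and Gronwall's inequality bound $g^n$ in $L^\infty_tL^2(h\,dr)$, and hence uniformly. It follows that $g^n_r$ is uniformly bounded and that $g^n_t$ is bounded in $L^\infty_tL^2(h\,dr)$. Thus the $g^n$ are equicontinuous. Every limit point solves \eqref{gr} and \eqref{gt} with $g(0)=g_0$, so the whole sequence converges uniformly.

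Taking $f^n(0)\in D(\cL)$ we obtain $g$ for general data. The map $u=g\Lambda$ is Lipschitz on $M$, so the formula for $\Delta u$ in \eqref{dict} holds across the poles. This formula and $u_t=g\tau$ give the stated regularity and the equation. They also give $u^n\to u$ in $C(I';H^2)\cap C^1(I';L^2)$. The Dirichlet condition passes to the limit, and the Neumann condition is $f(\ell)=0$.

Finally, let $u_0^n\to u_0$ in $H^2$. Then $\partial_ru_0^n\to\partial_ru_0$ uniformly, and we can choose $g_0^n\to g_0$ uniformly. By \eqref{dict}, $f_0^n\to f_0$ in $\cY$. The preceding argument now gives continuous dependence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{uniq}]
Let $\sigma=\frac12\lan u-\tilde u,u-\tilde u\ran$ and $y(t)=\int_M\sigma$. We may apply Lemma \ref{orbit} at each point after moving $\tilde u$ to $\Lambda$ by an element of $G$. In particular $\sigma\ge0$, with equality only where $u=\tilde u$. Under either boundary condition, summing over an orthonormal frame,
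\[
y'=\int_M\lan\Delta(u-\tilde u),[u,\tilde u]\ran=\int_M\sum_j\lan[u-\tilde u,\partial_ju],\partial_j\tilde u\ran .
\]
On a compact time interval $\sigma$ and $\nabla u$ are bounded, and $\|\nabla\tilde u\|_{L^p}\le C\sqrt p$ for $p\ge2$. Part ii) of Lemma \ref{orbit} gives $|y'|\le C\sqrt p\,y^{1-1/p}$. As in Yudovich's argument \cite{Yu}, we obtain $y(t)\le(C|t|/\sqrt p)^p$ and let $p\to\infty$.
\end{proof}

\section{A commuting flow and the corrected energy}\label{corr}

This section takes place on the plane. Let $\cY_0$ be the space of $f\in H^1((0,\infty);\p)$ with $f(0)=0$ and bounded support. We denote by $\cD_0,A_0,\cX_0,\cH_0,\cW_0$ the objects defined above with $h(r)=r$, and with $\infty$ in place of both $\ell$ and $\ell/2$. We write $N(f)=\|\cD_0f\|_2$. The bounds \eqref{hardy} and \eqref{Abound} remain valid. \emph{In this section and the next, implicit constants may also depend on an upper bound $E$ for $\|f\|_2^2$.}

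\begin{theo}\label{key}
There is a functional $\cC:\cY_0\to\R$, continuous for the $H^1$ norm, with the following properties.

i) $\cH_0(f)+\cC(f)\approx N(f)^2$.

ii) Let $f:[t_0,t_1]\to\cY_0$ be continuous in $H^1$, with supports in a fixed bounded set. Assume that $f_t=\cX_0(f)+F$ in the sense of distributions for $r>0$, where $F/r\in C([t_0,t_1];L^2)$. Then
\begin{equation}\label{keyest}
\Big|\,\cC(f(t_1))-\cC(f(t_0))+\int_{t_0}^{t_1}\cW_0(f)\,dt\,\Big|\les\int_{t_0}^{t_1}N(f)\,\|F/r\|_2\,dt .
\end{equation}
\end{theo}

We use the variables
\[
x=\frac{r^2}4,\qquad f(r)=\frac12r^{3/2}Q(x),
\]
and regard functionals of $f$ as functionals of $Q$. Norms of $Q$ are taken with respect to $dx$. We have
\begin{equation}\label{change}
\|f\|_2^2=2\int_0^\infty x|Q|^2dx,\qquad\|f/r\|_2^2=\frac12\|Q\|_2^2,\qquad N^2=2\|(xQ)_x\|_2^2=2\|xQ_x\|_2^2,
\end{equation}
so that $\|Q\|_2\les N$. Furthermore,
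\[
\cH_0=2\int_0^\infty x^2\Big(|Q_x|^2-\frac14\lan B(Q),B(Q)\ran\Big)dx,
\]
and the vector field $\cX_0$ becomes
\[
\cX_0(Q)=J\tau_x-[A_0,Q],\qquad\tau=(xQ)_x,\qquad A_0=\frac12\big(xB(Q)-b\big),\qquad b=\int_x^\infty B(Q)\,dy .
\]
Note that $\partial_xA_0=B(\tau,Q)$. Let $\cS$ be the space of smooth $Q:[0,\infty)\to\p$ with bounded support. Lemma \ref{HW} holds for $Q\in\cS$, with the same proof.

\subsection{The auxiliary flow}

Let $Q_0\in\cS$ be supported in $[0,x_*]$. In the quadrant $x,s\ge0$ we consider the system
\begin{equation}\label{aux}
Q_s=[T,\Lambda],\qquad T_x=[T,Q],\qquad Q|_{s=0}=Q_0,\qquad T=\Lambda\ \text{ for }x\ge x_* .
\end{equation}
The second equation determines $T$ from $Q$ and keeps it in $\cN$. In the notation of Lemma \ref{orbit} the system reads
\begin{equation}\label{comp}
Q_s=P,\qquad P_x=Q-J[\Sigma,Q],\qquad\Sigma_x=B(P,Q),
\end{equation}
and $\sigma_x=\lan P,Q\ran$. With \eqref{rules} we obtain the conservation laws
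\begin{gather}
\partial_sB(Q)=2\Sigma_x,\qquad\partial_s|Q|^2=2\sigma_x,\label{law1}\\
\partial_s\Big(|Q_x|^2-\frac14\lan B(Q),B(Q)\ran\Big)=\partial_x\Big(|Q|^2-\lan\Sigma,B(Q)\ran\Big).\label{law2}
\end{gather}

For each $k\ge0$, \eqref{aux} is an ODE with a smooth vector field on the space of $C^k$ functions which vanish for $x\ge x_*$. By \eqref{law1} and $\sigma\ge0$, the norm $\|Q(s)\|_2$ is nonincreasing. Hence $T$ is bounded and $\|Q(s)\|_\infty$ grows at most linearly. Since $\|T\|_{C^{k+1}}$ is controlled by $\|Q\|_{C^k}$, induction on $k$ shows that the solution is global and smooth. It depends smoothly on $Q_0$.

We introduce
\begin{gather*}
a(x,s)=\int_x^\infty|Q|^2dy,\qquad\alpha(x,s)=\int_x^\infty\Big(\frac yx\Big)^{1/2}|Q|^2dy,\\
\cE(s)=\int_0^\infty x|Q|^2dx,\qquad\beta(s)=\int_0^\infty\sigma\,dx .
\end{gather*}
By \eqref{law1} we have $a_s=-2\sigma$, $b_s=-2\Sigma$ and $\cE'=-2\beta$. Thus $a$ and $\cE$ are nonincreasing in $s$, and so is $\alpha=a+\frac12\int_x^\infty(xy)^{-1/2}a\,dy$. Moreover
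\begin{equation}\label{ab}
\int_0^\infty\beta\,ds\le\frac E2,\qquad\int_0^\infty\alpha(x,0)\,dx=2\cE(0)\le2E,\qquad xa\le x\alpha\le\cE(s).
\end{equation}
For $R>0$ let
\[
\cK_R=\int_0^R\cE(s)\,ds,\qquad\cC_R=4\int_0^R\!\!\int_0^\infty x\lan\Sigma,B(Q)\ran\,dx\,ds .
\]
Multiplying \eqref{law2} by $2x^2$ and integrating, we find
\begin{equation}\label{ident}
\cH_0(Q_0)+\cC_R=4\cK_R+\cH_0(Q(R)).
\end{equation}
The correction $\cC$ will be the limit of $\cC_R$. Our estimates rest on the following pointwise bound, in which $\alpha$ is integrable in $x$ and $\beta$ is integrable in $s$.

\begin{lema}\label{pointwise}
We have $\sigma(x,s)^2\les\alpha(x,s)\beta(s)$, and
\begin{equation}\label{L1L2}
\int_0^R\|x\sigma Q\|_2\,ds\les\cK_R^{1/2}.
\end{equation}
\end{lema}

\begin{proof}
By Lemma \ref{orbit}, $|\sigma_x|\le|Q|(\sqrt{2\sigma}+c_0\sigma)$. Integrating from $x_*$ gives
\[
\sigma(x)\le\int_x^\infty\exp\Big(c_0\int_x^y|Q|\Big)|Q(y)|\sqrt{2\sigma(y)}\,dy .
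\]
The exponent is at most $c_0(E\log(y/x))^{1/2}\le c_0^2E+\frac14\log(y/x)$. The first claim now follows from Cauchy--Schwarz. With \eqref{ab} it yields $x\sigma^2\les\beta\cE$, and so $\|x\sigma Q\|_2\les\beta^{1/2}\cE$. Finally,
\[
\int_0^R\beta^{1/2}\cE\,ds\le\Big(\int_0^R\beta\cE\,ds\Big)^{1/2}\cK_R^{1/2}\le E\,\cK_R^{1/2}.\qedhere
\]
\end{proof}

\subsection{Coercivity}

We abbreviate $N=N(Q_0)$ and $N_s=N(Q(s))$.

\begin{prop}\label{coer}
Let $Q_0\in\cS$.

i) The limits $\cK=\lim_{R\to\infty}\cK_R$ and $\cC=\lim_{R\to\infty}\cC_R$ exist, and
\[
\cK\les N^2,\qquad|\cC|\les N\cK^{1/2},\qquad\sup_sN_s\les N .
\]

ii) As $s\to\infty$ we have $\|Q(s)\|_2\to0$ and $\liminf N_s=0$.

iii) $\cH_0(Q_0)+\cC=4\cK\approx N^2$.
\end{prop}

\begin{proof}
i) Since $|\Sigma|\les\sigma$ and $\|Q(s)\|_2\les N$, \eqref{L1L2} gives
\begin{equation}\label{Cbound}
|\cC_R|\les\int_0^R\!\!\int_0^\infty x\sigma|Q|^2dx\,ds\les N\cK_R^{1/2}.
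\end{equation}
For the quartic part of $\cH_0$ we use $|Q|^2=-a_x$ and integrate by parts:
\begin{equation}\label{quartic}
|\cH_0(Q(s))-N_s^2|\les\int x^2|Q|^4dx=2\int a\lan xQ,(xQ)_x\ran dx\les\|x^{1/2}a(\cdot,s)\|_\infty N_s .
\end{equation}
Here $xa^2\le E\|Q_0\|_2^2\les N^2$. Inserting these bounds in \eqref{ident} we get
\[
\cK_R+N_R^2\les N^2+N\cK_R^{1/2}+NN_R .
\]
Hence $\cK_R+N_R^2\les N^2$. By \eqref{Cbound} the integral defining $\cC$ converges absolutely and satisfies the stated bound.

ii) In this step constants may depend on $Q_0$. Let $\Gamma(s)=\int(|Q_x|^2-\frac14\lan B(Q),B(Q)\ran)dx$. Since $\|Q\|_2$ is bounded and $\|Q\|_\infty^2\le2\|Q\|_2\|Q_x\|_2$, there is $C_1$ such that $\Gamma+C_1\approx1+\|Q_x\|_2^2$. By \eqref{law2},
\[
\Gamma'(s)\le\lan\Sigma,B(Q)\ran\big|_{x=0}\les\sigma(0,s)\,(\Gamma+C_1).
\]
As $2\int_0^\infty\sigma(0,s)ds\le\|Q_0\|_2^2$, the norm $\|Q_x(s)\|_2$ is bounded. For every $\delta>0$,
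\[
\|Q(s)\|_2^2\le\delta\|Q(s)\|_\infty^2+\delta^{-1}\cE(s),\qquad\cE(s)\le\cK/s .
\]
So $Q(s)\to0$ in $L^2$, and therefore uniformly. By \eqref{aux} and \eqref{comp}, $P$, $\Sigma$ and $\Sigma_x$ tend to zero uniformly, and $\Sigma_{xx}\to0$ in $L^2$.

The operator $S=-J\ad\Sigma$ is symmetric on $\p$, and $\partial_sQ_{xx}=Q_x+(SQ)_x$. Integration by parts gives
\[
\frac d{ds}\int x^3|Q_{xx}|^2dx=-3\int x^2|Q_x|^2dx-\int\big\lan Q_x,(x^3S)_xQ_x+2(x^3S_xQ)_x\big\ran dx .
\]
All integrals are over $[0,x_*]$, so the right side is $-\frac32N_s^2+o(1)$. The quantity being differentiated is nonnegative, which forces $\liminf N_s=0$.

iii) Let $R\to\infty$ in \eqref{ident} along a sequence on which $N_R\to0$. By \eqref{quartic} we obtain $\cH_0(Q_0)+\cC=4\cK$, and hence
\begin{equation}\label{upper}
\cH_0(Q_0)\les\cK+N\cK^{1/2}.
\end{equation}
It remains to show that $N^2\les\cK$. If $\mu=-1$, then $N^2\le\cH_0(Q_0)$ and we are done. If $\mu=1$, then $|P|^2\le2\sigma$, so $\sigma\le\int_x^\infty|P||Q|\le(2a\beta)^{1/2}$. Integrating $a_s=-2\sigma$ and using \eqref{ab},
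\[
a(x,0)\le a(x,R)+2\big(a(x,0)ER\big)^{1/2},\qquad a(x,R)\le\frac{\cE(R)}x\le\frac{\cK}{Rx}.
\]
Thus $a(x,0)\le2\cK/(Rx)+4ER$ for all $R>0$. Optimizing in $R$ gives $x^{1/2}a(x,0)\les\cK^{1/2}$. Now \eqref{quartic} and \eqref{upper} imply $N^2\les\cK+N\cK^{1/2}$, as required.
\end{proof}

\subsection{The linearized flow}

A dot denotes the derivative with respect to the datum $Q_0$ in a direction $\dot Q_0\in\cS$. We take $x_*$ so large that both vanish beyond it. The pair $(\dot Q,\dot T)$ is the unique smooth solution of
\begin{equation}\label{lin}
\dot Q_s=[\dot T,\Lambda],\qquad\dot T_x=[\dot T,Q]+[T,\dot Q],\qquad\dot Q|_{s=0}=\dot Q_0,\qquad\dot T=0\ \text{ for }x\ge x_* .
\end{equation}

\begin{prop}\label{deriv}
Let $Q_0\in\cS$ and $R>0$.

i) For every $\dot Q_0\in\cS$ we have $|\dot\cC_R|\les N\|\dot Q_0\|_2$, uniformly in $R$.

ii) If $\dot Q_0=\cX_0(Q_0)$, then $\dot Q(s)=\cX_0(Q(s))-sJQ(s)$ and $\dot\cC_R=\cW_0(Q(R))-\cW_0(Q_0)$.
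\end{prop}

\begin{proof}
i) The vector $\dot T$ is tangent to $\cN$ at $T$, so $\Theta=\lan\dot T,\dot T\ran\ge0$. By \eqref{lin} and Lemmas \ref{orbit} and \ref{pointwise},
\[
\partial_s|\dot Q|^2-\partial_x\Theta=2\lan[T-\Lambda,\dot T],\dot Q\ran\le2c_0\sigma\,\Theta^{1/2}|\dot Q|\le\alpha(x,0)\Theta+C\beta(s)|\dot Q|^2 .
\]
Multiply by $w(x)=\exp\int_0^x\alpha(y,0)dy$, which lies between $1$ and $e^{2E}$, and integrate. The terms in $\Theta$ combine to $-\Theta(0,s)\le0$, and so
\[
\frac d{ds}\int w|\dot Q|^2dx\le C\beta(s)\int w|\dot Q|^2dx .
\]
By \eqref{ab} we conclude that
\begin{equation}\label{stab}
\sup_s\|\dot Q(s)\|_2\les\|\dot Q_0\|_2,\qquad\text{and hence}\qquad\sup_{x,s}|\dot b|\les N\|\dot Q_0\|_2 .
\end{equation}

Now write $\cC_R=2\iint x\lan b_s,b_x\ran$, where the integral is over $x\ge0$, $0\le s\le R$. The identity
\[
\lan\dot b_s,b_x\ran-\lan b_s,\dot b_x\ran=\partial_s\lan\dot b,b_x\ran-\partial_x\lan\dot b,b_s\ran
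\]
gives
\[
\frac12\dot\cC_R=2\iint x\lan b_s,\dot b_x\ran+\Big[\int x\lan\dot b,b_x\ran dx\Big]_{s=0}^{s=R}+\iint\lan\dot b,b_s\ran .
\]
The first integrand is $O(x\sigma|Q||\dot Q|)$. By \eqref{L1L2}, \eqref{stab} and $\cK\les N^2$, its integral is $O(N\|\dot Q_0\|_2)$. The other two terms obey the same bound by \eqref{stab}, since $\int x|b_x|dx\les E$ and $\iint|b_s|\les E$.

ii) Let $\tau$ and $A_0$ be computed from $Q(s)$, and set
\[
\nu=\Lambda+\Sigma,\qquad\tilde A=A_0+s\Lambda,\qquad\Omega=J\tau+\tilde A .
\]
We claim that \eqref{lin} is solved by
\[
\dot Q=\Omega_x+[Q,\Omega]=J\tau_x-[\tilde A,Q],\qquad\dot T=[T,\Omega].
\]
The two expressions for $\dot Q$ agree because $\partial_xA_0=B(\tau,Q)$. The equation for $\dot T_x$ is the Jacobi identity. For $x\ge x_*$ we have $\dot T=[\Lambda,s\Lambda]=0$.

It remains to check the equation for $\dot Q_s$. From \eqref{law1} and \eqref{comp} we get $\tilde A_s=(x\nu)_x$ and $JP_x=[\nu,Q]$. Consequently $(xJP)_{xx}=[\nu,\tau]+[(x\nu)_x,Q]$, and
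\[
\dot Q_s=(xJP)_{xx}-[(x\nu)_x,Q]-[\tilde A,P]=[\nu,\tau]-[\tilde A,P].
\]
On the other hand, the $\p$ component of $\dot T$ is
\[
[\nu,J\tau]+[JP,\tilde A]=J\big([\nu,\tau]-[\tilde A,P]\big),
\]
and $[\dot T,\Lambda]$ is obtained from it by applying $-J$. This proves the claim, and with it the formula for $\dot Q$.

Finally we differentiate \eqref{ident}. Both $\cE$ and $\cH_0$ have derivative zero in the direction $JQ$, since $B(Q,JQ)=0$. By Lemma \ref{HW}, their derivatives in the direction $\cX_0(Q)$ are $0$ and $\cW_0(Q)$. Hence $\cW_0(Q_0)+\dot\cC_R=\cW_0(Q(R))$.
\end{proof}

\subsection{Proof of Theorem \ref{key}}

We first describe a regularization. To $f$ we associate the function $\mathbf f(z)=r^{-1/2}e^{\theta J}f(r)$ of $z=(r\cos\theta,r\sin\theta)\in\R^2$. Then $\|\mathbf f\|_{L^2}^2=2\pi\|f\|_2^2$ and $\|\nabla\mathbf f\|^2_{L^2}=2\pi N(f)^2$, and $\Delta$ corresponds to $\partial_r^2-\frac3{4r^2}$.

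Let $\mathbf f^\epsilon$ be the convolution of $\mathbf f$ with a standard radial mollifier supported in $|z|\le\epsilon$. It has the same form as $\mathbf f$, so
\[
\mathbf f^\epsilon(z)=\tfrac12(z_1+z_2J)\,Q^\epsilon(|z|^2/4).
\]
The operator $\partial_x=\frac2r\partial_r$ maps even $C^{k+2}$ functions boundedly to even $C^k$ functions. Hence $Q^\epsilon\in\cS$, and each of its $C^k$ norms is controlled by finitely many derivatives of $\mathbf f^\epsilon$. Also $\|f^\epsilon\|_2\le\|f\|_2$, and $f^\epsilon\to f$ in $H^1$ if $f\in\cY_0$.

We shall need the bound
\begin{equation}\label{moll}
\|f^\epsilon/r\|_2\les\|f/r\|_2 .
\end{equation}
In the region $|z|\ge2\epsilon$ it follows from Young's inequality. For $|z|\le2\epsilon$ we use $\mathbf f^\epsilon(0)=0$, which gives
\[
|z|^{-1}|\mathbf f^\epsilon(z)|\les\epsilon^{-2}\|\mathbf f\|_{L^2(|z|\le3\epsilon)}\les\epsilon^{-1}\|f/r\|_2 .
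\]
This proves \eqref{moll}. By density, $f^\epsilon/r\to f/r$ in $L^2$ whenever $f/r\in L^2$.

On $\cS$ we define $\cC$ by Proposition \ref{coer}. Integrating Proposition \ref{deriv} i) along a segment and letting $R\to\infty$, we obtain from \eqref{change}
\[
|\cC(f)-\cC(\tilde f)|\les\big(N(f)+N(\tilde f)\big)\|(f-\tilde f)/r\|_2 .
\]
So $\cC$ extends continuously to $\cY_0$, and part i) follows from Proposition \ref{coer} iii).

For part ii), suppose first that $f(t)$ corresponds to a curve $Q^t\in\cS$ which is $C^1$ in $t$ for every $C^k$ norm. By Proposition \ref{deriv},
\[
\frac d{dt}\cC_R(Q^t)=-\cW_0(Q^t)+\cW_0(Q^t(R))+O\big(N(f)\|F/r\|_2\big).
\]
From \eqref{hardy} we have $|\cW_0(Q)|\les N(Q)^3\|Q\|_2$. By Proposition \ref{coer}, $\cW_0(Q^t(R))$ is therefore bounded uniformly in $t$ and $R$, and tends to zero as $R\to\infty$. Integrating in $t$ and using dominated convergence, we get \eqref{keyest}.

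In general, let $\Phi=F-[A_0[f],f]$, so that $\Phi/r\in C_tL^2$. The equation $\partial_t\mathbf f=J\Delta\mathbf f+\boldsymbol\Phi$ holds away from the origin. It then holds in $H^{-1}(\R^2)$, because $C_c^\infty(\R^2\setminus\{0\})$ is dense in $H^1(\R^2)$. Convolution commutes with $\Delta$. Hence $f^\epsilon$ is a curve of the kind just treated, with forcing term
\[
F_\epsilon=\Phi^\epsilon+[A_0[f^\epsilon],f^\epsilon].
\]
As $\epsilon\to0$ we have $f^\epsilon\to f$ in $C_tH^1$. By \eqref{Abound} and \eqref{moll}, we also have $F_\epsilon/r\to F/r$ in $C_tL^2$. So \eqref{keyest} passes to the limit. \qed

\section{Localization at the poles}

We return to the surface $M$ and prove the a priori estimate.

\begin{theo}\label{apriori}
Every solution $f\in C(I;\cY)$ of \eqref{feq} with $0\in I$ and $\|f(0)\|_2^2\le E$ satisfies
\[
\|f(t)\|_\cY\le Ce^{C|t|}\|f(0)\|_\cY,\qquad C=C(M,\cN,E).
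\]
\end{theo}

\begin{proof}
Choose smooth functions on $[0,\ell]$ with $\chi_1^2+\chi_2^2+\chi_3^2=1$, as follows. The function $\chi_1$ equals $1$ near $0$ and is supported in $[0,\ell/2)$. We take $\chi_2(r)=\chi_1(\ell-r)$ if $r=\ell$ is a pole, and $\chi_2=0$ otherwise. Define $\phi_1,\phi_2\in\cY_0$ by
\[
\phi_1(r)=(\chi_1f)(r),\qquad\phi_2(r)=(\chi_2f)(\ell-r),
\]
and set
\[
\mathcal F(t)=\cH(f)+\cC(\phi_1)+\cC(\phi_2).
\]
If there are two poles, the reflection $r\mapsto\ell-r$ preserves the form of \eqref{feq}, $\cH$ and $\cW$, with $h(\ell-r)$ in place of $h(r)$. So what we prove for $\phi_1$ holds for $\phi_2$ too. We use throughout that $\|f\|_2$ is conserved and that $\|f\|_\infty^2\les\|f\|_2\|f\|_\cY$.

\emph{The size of $\mathcal F$.} Since $\sum_j\chi_j\chi_j'=0$,
\[
\sum_{j=1}^3\|\cD(\chi_jf)\|_2^2=\|f\|_\cY^2+O(\|f\|_2^2).
\]
By \eqref{pole},
\[
\|\cD\phi_1\|_2^2=\int(|\partial_r\phi_1|^2+U|\phi_1|^2)\,dr=N(\phi_1)^2+O(\|f\|_2^2).
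\]
The function $h^{-1}-r^{-1}\chi_1^4-(\ell-r)^{-1}\chi_2^4$ is bounded, so the quartic terms in $\cH(f)$ and in $\cH_0(\phi_1)+\cH_0(\phi_2)$ differ by $O(\|f\|_4^4)$. Therefore
\[
\mathcal F=\sum_{j=1}^2\big(\cH_0(\phi_j)+\cC(\phi_j)\big)+\|\cD(\chi_3f)\|_2^2+O(\|f\|_2\|f\|_\cY).
\]
By Theorem \ref{key} i), there is $C_2=C_2(M,\cN,E)$ such that
\begin{equation}\label{size}
\mathcal F+C_2\|f\|_2^2\approx\|f\|_\cY^2 .
\end{equation}

\emph{The increment of $\mathcal F$.} From \eqref{feq} we get $\partial_t\phi_1=\cX_0(\phi_1)+F$, where
\[
F=-J\Big(2\chi_1'f_r+\chi_1''f+\Big(U-\frac3{4r^2}\Big)\phi_1\Big)-\big[A[f]-A_0[\phi_1],\phi_1\big].
\]
For $r\le\ell/2$, \eqref{pole} gives
\[
A[f]-A_0[\phi_1]=\frac12\Big(\frac1h-\frac{\chi_1^2}r\Big)B(f)-\int_r^{\ell/2}\Big(\frac{h'}{h^2}-\frac{\chi_1^2}{r'^2}\Big)B(f)\,dr'=O\big(r|f|^2+\|f\|_2^2\big).
\]
Hence $F/r\in C_tL^2$, and
\[
\|F/r\|_2\les\|f\|_\cY+(1+\|f\|_2^2)\|f/r\|_2+\|f\|_\infty^2\|f\|_2\les\|f\|_\cY .
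\]
Next, $[\partial_r\phi_1,\phi_1]=\chi_1^2[f_r,f]$, and the function $h'h^{-2}-r^{-2}\chi_1^4+(\ell-r)^{-2}\chi_2^4$ is bounded. It follows that
\[
|\cW(f)-\cW_0(\phi_1)-\cW_0(\phi_2)|\les\int|f|^3|f_r|\,dr\les\|f\|_\cY^2 .
\]
We now add the identity of Theorem \ref{CT} iii) to the estimates \eqref{keyest} for $\phi_1$ and $\phi_2$. The critical terms cancel, and we are left with
\[
|\mathcal F(t)-\mathcal F(0)|\les\Big|\int_0^t\|f(t')\|_\cY^2\,dt'\Big| .
\]
Together with \eqref{size} and Gronwall's inequality, this proves the theorem.
\end{proof}

\section{Proof of the main result}

By Section \ref{target} we may assume that $\cN$ is irreducible. Let $f_0\in\cY$ be associated with $u_0$. Theorems \ref{CT} and \ref{apriori} show that the solution $f$ of \eqref{feq} is global. Propositions \ref{rec} and \ref{uniq} then give existence, uniqueness and continuous dependence for $u$. The bound \eqref{growth} follows from Theorem \ref{apriori}, \eqref{norms} and \eqref{hardy}. This proves part i) of Theorem \ref{MT}.

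For part ii), assume that $u$ is smooth on $I\times M$. By \eqref{dict},
\begin{equation}\label{back}
gq=[u,u_r],\qquad gJ\tau=[u,u_t],\qquad gB(q)=-[u_r,[u,u_r]].
\end{equation}
On the line $r=\ell/2$ we have $\Omega=J\tau+\frac12B(q)$. So the equation $g_t=\ad(g\Omega)g$ on that line, and the equation $g_r=\ad(gq)g$, are linear ODEs with smooth coefficients. Thus $g$ is smooth on $I\times[0,\ell]$. Since $\cD f=h^{1/2}g^{-1}u_t$, we get $f\in C^\infty(I;\cY)$.

For each $t$, the map $f(t')\mapsto f(t'+t)$ is a smooth map of $\cY$ which does not depend on $t'$. Hence $f\in C^\infty(\R;\cY)$, and \eqref{feq} gives $f\in C^\infty(\R;D(\cL))$. Now \eqref{gt} at $r=\ell/2$ and \eqref{gr} show that $u\in C^\infty(\R;W^{1,\infty}(M))$. By \eqref{dict} and \eqref{back},
\[
\Delta u=-[u,u_t]-\sum_j[\partial_ju,[u,\partial_ju]].
\]
Elliptic regularity, with the given boundary condition, yields $u\in C^\infty(\R;W^{k,4}(M))$ for $k=2$, and then for every $k$ by induction. So $u$ is smooth.

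Finally, let $M$ be closed and $u_0$ smooth. If $\mu=1$, Theorem \ref{local} provides a smooth local solution. If $\mu=-1$, Borel's theorem \cite{Bo} provides a discrete subgroup of $G$ which acts freely on $\cN$ with compact quotient. We apply Theorem \ref{local} to this quotient and lift the solution. In both cases the local solution equals $u$ by Proposition \ref{uniq}, and so $u$ is smooth for all time. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{orbit}]
The two expressions for $\sigma$ agree because $\lan T,T\ran=\lan\Lambda,\Lambda\ran$. Expanding the second gives the formula for $|P|^2$.

Write $T=e^{D}\Lambda$, where $D=\ad X$, $X\in\p$, and $|X|$ is the distance from $\Lambda$ to $T$ in $\cN$. We claim that
\begin{equation}\label{cosh}
\|\cosh D-1\|\les\sigma .
\end{equation}
If $\mu=1$, then $\cN$ is a compact submanifold of the Euclidean space $\g$. So $|X|$ is bounded and $|X|^2\les|T-\Lambda|^2=2\sigma$, which gives \eqref{cosh}.

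If $\mu=-1$, then $D$ is symmetric for the Euclidean product $(\cdot,\cdot)$ on $\g$, and
\[
\sigma=(\Lambda,(\cosh D-1)\Lambda)\ge\tfrac12|D\Lambda|^2=\tfrac12|X|^2 .
\]
This gives \eqref{cosh} for $|X|\le1$. For $|X|\ge1$ we use the isometry $\vartheta=1+2(\ad\Lambda)^2$, which is $1$ on $\kk$ and $-1$ on $\p$, and so anticommutes with $D$. With $T'=e^{D/2}\Lambda$ we have
\[
e^D\vartheta=e^{D/2}\vartheta e^{-D/2}=1+2(\ad T')^2,\qquad|T'|^2=(\Lambda,e^D\Lambda)=|\Lambda|^2+\sigma .
\]
Since $e^{-D}=\vartheta e^D\vartheta$, it follows that $\|e^{\pm D}\|\les1+\sigma\les\sigma$. This proves \eqref{cosh}.

Part i) follows because $\Sigma=(\cosh D-1)\Lambda$. For ii), write $Z=e^DZ_0$ with $Z_0\in\p$, so that $\lan Z,Z\ran=|Z_0|^2$ and $[T,Z]=e^DJZ_0$. The $\p$ component of $[T-\Lambda,Z]$ is then
\[
(\cosh D-1)JZ_0-J(\cosh D-1)Z_0,
\]
and \eqref{cosh} applies once more.
\end{proof}

\end{document}
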